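\documentclass[prl,twocolumn,floatfix]{revtex4-2}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\ci}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\PA}{\mathrm{PA}}

\begin{document}

\title{Beyond the causal star: On exactly when higher-order mechanisms break faithfulness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A causal mechanism can violate faithfulness for every value of its couplings, as a spin-flip symmetry shows for odd-order Gibbs stars. We determine all such violations in binary Gibbs networks, for arbitrary acyclic graphs, interactions and conditioning sets. A conditional independence holds for all couplings exactly when a parity structure, which we call a bridge, is absent; otherwise it fails for almost all couplings. This classifies every star with independent unbiased sources and settles the even orders. Symmetry does not account for every violation. Deciding whether a parent is marginally independent of its child for all couplings is coNP-complete, already for three-body interactions and at most three parents per node. Deciding whether a network admits any faithful distribution is $\Pi_2^p$-complete. Causal minimality, by contrast, can be read directly from the couplings.
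\end{abstract}

\maketitle

Causal discovery usually assumes faithfulness: every conditional independence in the data comes from a $d$-separation in the underlying directed acyclic graph (DAG) \cite{spirtes,pearl}. The standard defence is that violations have measure zero in linear Gaussian and unrestricted discrete models \cite{spirtes,meek}, although near-violations can be common \cite{uhler}. Boeken, Forr\'e and Mooij extended this defence to sufficiently regular conditional exponential families, under the hypothesis that the family contains at least one faithful member \cite{boeken}.

Higher-order interactions put that hypothesis in doubt. Parity mechanisms hide parents from pairwise tests, and have motivated weaker assumptions and new algorithms \cite{marx,lee,hourican}. They differ from violations in which directed paths cancel \cite{vollmer}. Martinelli, Soares-Pinto and Rodrigues \cite{martinelli} showed that the effect can fill a whole parameter space. When independent unbiased spins drive one target through Gibbs interactions of a fixed odd order, each parent is marginally independent of the target for all couplings, while every active arrow is causally minimal.

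Their argument gives a sufficient condition, invariance under flipping all sources, for one kind of independence on one kind of graph. It leaves open the even and mixed orders, general conditional queries, and graphs other than stars. More broadly, which independences are forced by the form of the mechanisms, and when does a faithful member exist?

We answer both questions for all binary Gibbs networks with one necessary and sufficient criterion. We evaluate it in closed form for stars and for pure orders, and then determine the exact computational complexity of both questions.

\noindent\textit{Setting and definitions.} Let $X_v\in\{-1,1\}$ for $v$ in a finite set $V$. Subsets of $V$ are treated as vectors over $\F_2$, so $+$ denotes symmetric difference. We write $X_S=(X_v)_{v\in S}$ and $x^S=\prod_{v\in S}x_v$. A \emph{Gibbs network} assigns to each node $v$ a collection $H_v$ of subsets of $V\setminus\{v\}$, its \emph{hyperedges}. Their union is the parent set $\PA_v$, and the resulting graph $G$ must be acyclic. Real couplings $J=(J_{v,\alpha})$ define
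\begin{equation}\label{eq:model}
\begin{gathered}
P_J(x)=\prod_{v\in V}\frac{1+x_v\tanh g_v(x)}{2},\\
g_v(x)=\sum_{\alpha\in H_v}J_{v,\alpha}\,x^\alpha .
\end{gathered}
\end{equation}
The \emph{order} of $\alpha$ is $|\alpha|+1$. The empty hyperedge is a bias, and a node with no hyperedges is an unbiased root. Orders up to two give sigmoid belief networks \cite{neal}. Taking all subsets of each $\PA_v$ gives every positive binary law that is Markov to $G$.

A \emph{star} consists of $n$ unbiased roots and their common child $Y$. The family $\mathcal F_k$ of Ref.~\cite{martinelli} is the star in which $H_Y$ consists of all sets of $k-1$ sources.

\noindent\textit{Causal premises.} We need the two premises both for a single law and for a whole network.

\begin{defi}[Faithfulness and minimality]\label{def:premises}
The law $P_J$ is \emph{faithful} if each of its conditional independences is a $d$-separation of $G$. It is \emph{causally minimal} if it is Markov to no proper subgraph of $G$. The network is \emph{generically faithful} if $P_J$ is faithful for almost every $J$, and \emph{structurally unfaithful} if $P_J$ is faithful for no $J$.
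\end{defi}

For minimality, the star argument of Ref.~\cite{martinelli} applies node by node. All proofs are in the Supplemental Material (SM).

\begin{lemma}[Minimality is local]\label{lem:minimal}
The law $P_J$ is causally minimal if and only if every arrow $u\to v$ has $J_{v,\alpha}\neq0$ for some $\alpha\ni u$.
\end{lemma}

Every structurally unfaithful network therefore separates the two premises at all such couplings. It remains to identify these networks.

\noindent\textit{From currents to independence.} The nonlinearity in Eq.~(\ref{eq:model}) creates products that are absent from the field $g_v$. Let $\A_v$ be the set of sums of an \emph{odd} number of members of $H_v$, that is, its affine hull over $\F_2$.

\begin{lemma}[No quadratic identities]\label{lem:quad}
There are real-analytic coefficients, depending only on the couplings of $v$, such that
\[
\tanh g_v(x)=\sum_{S\in\A_v}t_{v,S}(J)\,x^S .
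\]
If a polynomial has degree at most two in each block of variables $t_v=(t_{v,S})_{S\in\A_v}$ and vanishes at $t(J)$ for all $J$, then it is the zero polynomial.
\end{lemma}

A node can have exponentially more coefficients than couplings, so the coefficients are generally far from free. Conditional independence, however, is quadratic in each kernel. By Lemma~\ref{lem:quad}, we may treat them as free when asking which independences always hold. Expanding the product in Eq.~(\ref{eq:model}) then leads to the following objects.

\begin{defi}[Currents and bridges]\label{def:bridge}
A \emph{current} $w$ chooses at each node either $w_v=\emptyset$ or $w_v=\{v\}+S$ with $S\in\A_v$. Its \emph{boundary} is $\partial w=\sum_v w_v$.

Let $A,B,C\subseteq V$ be disjoint, and write $\overline S=S\setminus C$. A pair of currents $(w,w')$ is a \emph{bridge between $A$ and $B$ given $C$} if there are nonempty $a\subseteq A$ and $b\subseteq B$ such that
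\begin{enumerate}[(i)]
\item $(\overline{\partial w},\overline{\partial w'})$ equals $(a+b,\emptyset)$ or $(a,b)$;
\item $a\notin D(w,w'):=\operatorname{span}\{\overline{w_v+w'_v}:v\in V\}$.
\end{enumerate}
\end{defi}

Pairwise examples show how this extends the notion of an open path. In the chain $1\to2\to3$, take $w_2=\{1,2\}$, $w_3=\{2,3\}$ and $w'$ empty. For $C=\emptyset$ the span contains only even sets, so this is a bridge between $1$ and $3$. For $C=\{2\}$ the span contains $\{1\}$ and the bridge is lost. In the collider $1\to2\leftarrow3$, the choices $w_2=\{1,2\}$ and $w'_2=\{2,3\}$ form a bridge given $C=\{2\}$.

\begin{thm}[Complete criterion]\label{thm:main}
Let $A,B,C$ be disjoint node sets of a Gibbs network.
\begin{enumerate}[(i)]
\item If there is no bridge between $A$ and $B$ given $C$, then $X_A\ci X_B\mid X_C$ for every $J$.
\item If there is a bridge, then for all $J$ outside a closed null set, $X_A$ and $X_B$ are dependent in every context $X_C=c$.
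\end{enumerate}
The network is generically faithful if every $d$-connected query $(u,v\mid C)$ between single nodes has a bridge. Otherwise it is structurally unfaithful.
\end{thm}

That faithfulness holds either almost always or never is an instance of the dichotomy in Ref.~\cite{boeken}. Theorem~\ref{thm:main} decides which alternative occurs and lists every forced independence. Its proof exchanges parts of two currents, an idea borrowed from the switching lemma for Ising models \cite{ghs,aizenman}. Expansions over $\F_2$ are standard for undirected spin models \cite{beretta}. For directed binary models, the closest earlier tools we know are trek rules for correlations \cite{danks} and linear systems of symmetric variables \cite{wermuth}.

\begin{rem}
Nodes outside $A\cup B\cup C$ may be latent, and nodes in $C$ may be selection variables held at one value. The theorem thus also covers the correlated sources $q_{\mathbf K}\propto\exp\sum_{i<j}K_{ij}x_ix_j$ of Ref.~\cite{martinelli}, with the $K_{ij}$ free. Give each pair of sources a new child with field $K_{ij}x_ix_j$, and condition these children to equal $+1$.
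\end{rem}

\noindent\textit{Stars and pure orders.} In a star only the target carries a current, and the criterion becomes linear algebra.

\begin{cor}[Classification of stars]\label{cor:star}
For a set $Z$ of sources in a star, let $\mathcal R_Z=\{S\setminus Z:S\in\A_Y\}$. Let $i,j\notin Z$ be distinct sources.
\begin{enumerate}[(i)]
\item $X_i\ci Y\mid X_Z$ for all $J$ if and only if $\{i\}\notin\mathcal R_Z$.
\item $X_i\ci X_j\mid(Y,X_Z)$ for all $J$ if and only if $\mathcal R_Z$ omits $\{i,j\}$ and at least one of $\{i\},\{j\}$.
\item The star is generically faithful if and only if every singleton of sources is a sum of an odd number of hyperedges.
\end{enumerate}
\end{cor}

The last condition remains sufficient on any graph. Call an arrow $u\to v$ \emph{transparent} if $\{u\}\in\A_v$.

\begin{prop}[Transparent networks]\label{prop:transparent}
A Gibbs network whose arrows are all transparent is generically faithful.
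\end{prop}

This contains the binary case of Meek's theorem \cite{meek}, but it needs neither biases nor pairwise couplings. In particular, it resolves the even orders.

\begin{cor}[Parity of the order decides]\label{cor:pure}
Fix $k\geq2$ and a DAG with at least one arrow. Let the roots be unbiased. Let every other node have at least $k$ parents, with all sets of $k-1$ parents as hyperedges. The network is generically faithful for even $k$ and structurally unfaithful for odd $k$.
\end{cor}

These results complete the picture for $\mathcal F_k$. If $n=k-1$, there is one hyperedge, and a parent is visible only given all the others. If $n\geq k$, then $\A_Y$ consists of all source sets whose size has the parity of $k-1$ (SM). For even $k$, almost every member is then globally faithful. This includes $k=n=4$, which Ref.~\cite{martinelli} examined numerically. For odd $k$, the marginal independences found there are the only forced violations between single nodes, and conditioning on any one other source generically reveals a parent.

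\noindent\textit{Beyond symmetry.} One might expect every structural violation to come from a spin flip. Five nodes refute this. Take unbiased roots $o,q,r$ and the fields
\[
g_p=J_1x_q+J_2x_r,\qquad g_Y=J_3+J_4x_p+J_5x_ox_qx_r .
\]
A flip that preserves $P_J$ preserves every kernel. When all five couplings are nonzero it therefore fixes $y$, $yx_p$, $x_px_q$, $x_px_r$ and $yx_ox_qx_r$, so it is trivial. Yet no current has boundary $\{o\}$ or $\{o,Y\}$: if $w_Y$ contains $o$, it contains both $q$ and $r$, and $w_p$ can cancel only one of them. Hence $X_o\ci Y$ for all $J$.

The obstruction is an exclusive choice at the collider $p$. Such choices can encode hard problems. Below, a network is specified by listing its hyperedges.

\begin{thm}[Complexity of faithfulness]\label{thm:hard}\leavevmode
\begin{enumerate}[(i)]
\item Deciding whether $X_A\ci X_B\mid X_C$ holds for all $J$ is $\mathrm{coNP}$-complete. It remains so for the marginal independence of a parent and its child, in networks where every interaction has order three and every node has at most three parents.
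\item Deciding whether a Gibbs network has a faithful member is $\Pi_2^p$-complete. It remains so when all nodes except one sink have at most two parents and interactions of order at most two.
\end{enumerate}
\end{thm}

Thus, unlike $d$-separation, no complete criterion can be evaluated in polynomial time unless $\mathrm P=\mathrm{NP}$. Unless $\mathrm{NP}=\mathrm{coNP}$, invisible parents do not always have short, efficiently checkable certificates, whether symmetries or anything else. Visible parents do, namely bridges. A related coNP-hardness result is known for context-specific independence \cite{corander}. It concerns kernels in which arrows are switched off in prescribed contexts; in our networks, an independence forced in one context is forced in all of them.

\noindent\textit{Conclusion.} The odd-order star is one case of a general rule: a Gibbs network forces an independence exactly when no bridge exists. The rule also measures how far apart the two causal premises lie. Minimality is decided arrow by arrow, whereas the existence of a single faithful member, the hypothesis of the typicality theorem in Ref.~\cite{boeken}, is complete for the second level of the polynomial hierarchy.

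Our results concern exact independences of binary variables. They give no lower bound on the strength of a generic dependence, and so no finite-sample guarantee. The sink in Theorem~\ref{thm:hard}(ii) has unbounded order, and we leave open whether that hardness persists at bounded order.

\begin{thebibliography}{99}
\bibitem{spirtes} P. Spirtes, C. Glymour, and R. Scheines, \emph{Causation, Prediction, and Search}, 2nd ed. (MIT Press, 2000).
\bibitem{pearl} J. Pearl, \emph{Probabilistic Reasoning in Intelligent Systems} (Morgan Kaufmann, 1988).
\bibitem{meek} C. Meek, Strong completeness and faithfulness in Bayesian networks, in \emph{Proc. UAI} (1995), arXiv:1302.4973.
\bibitem{uhler} C. Uhler, G. Raskutti, P. B\"uhlmann, and B. Yu, Ann. Statist. \textbf{41}, 436 (2013).
\bibitem{boeken} P. Boeken, P. Forr\'e, and J. M. Mooij, Are Bayesian networks typically faithful?, arXiv:2410.16004.
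\bibitem{marx} A. Marx, A. Gretton, and J. M. Mooij, A weaker faithfulness assumption based on triple interactions, in \emph{Proc. UAI} (2021).
\bibitem{lee} L. K. Lee, R. Krishnamoorthy, and N. Piatkowski, High-order Markov blanket discovery via a $k$-order relaxation of the faithfulness assumption, arXiv:2607.26357.
\bibitem{hourican} C. Hourican and R. Quax, Operationalising weaker faithfulness: Recovery, ambiguity and computational limits, arXiv:2610.31724.
\bibitem{vollmer} S. Vollmer, B. Bazaluk, A. Markham, A. G. Reisach, L. Gresele, and S. Weichwald, Nonparametric faithfulness violations due to cancellations of directed paths, arXiv:2612.35099.
\bibitem{martinelli} T. Martinelli, D. O. Soares-Pinto, and F. A. Rodrigues, Shaking the causal tree: On the faithfulness and minimality assumptions beyond pairwise interactions, arXiv:2203.10665.
\bibitem{neal} R. M. Neal, Artif. Intell. \textbf{56}, 71 (1992).
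\bibitem{ghs} R. B. Griffiths, C. A. Hurst, and S. Sherman, J. Math. Phys. \textbf{11}, 790 (1970).
\bibitem{aizenman} M. Aizenman, Commun. Math. Phys. \textbf{86}, 1 (1982).
\bibitem{beretta} A. Beretta, C. Battistin, C. de Mulatier, I. Mastromatteo, and M. Marsili, The stochastic complexity of spin models: Are pairwise models really simple?, arXiv:1702.07549.
\bibitem{danks} D. Danks and C. Glymour, Linearity properties of Bayes nets with binary variables, in \emph{Proc. UAI} (2001), arXiv:1301.2263.
\bibitem{wermuth} N. Wermuth, G. M. Marchetti, and D. R. Cox, Electron. J. Statist. \textbf{3}, 932 (2009).
\bibitem{corander} J. Corander, A. Hyttinen, J. Kontinen, J. Pensar, and J. V\"a\"an\"anen, Ann. Pure Appl. Logic \textbf{170}, 975 (2019).
\bibitem{peters} J. Peters, D. Janzing, and B. Sch\"olkopf, \emph{Elements of Causal Inference} (MIT Press, 2017).
\bibitem{garey} M. R. Garey and D. S. Johnson, \emph{Computers and Intractability} (Freeman, 1979).
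\bibitem{stockmeyer} L. J. Stockmeyer, Theor. Comput. Sci. \textbf{3}, 1 (1976); C. Wrathall, \emph{ibid.} \textbf{3}, 23 (1976).
\end{thebibliography}

\clearpage
\onecolumngrid
\begin{center}
{\large\bfseries Supplemental Material}\\[.3em]
{Beyond the causal star: On exactly when higher-order mechanisms break faithfulness}
\end{center}

\appendix
\setcounter{secnumdepth}{1}

\section{Proofs}

This section proves the criterion and its closed-form consequences. The two reductions follow in Appendix~\ref{app:hard}.

\subsection*{Proof of Lemma~\ref{lem:minimal}}

\begin{proof}
A positive law that is Markov to $G$ is causally minimal if and only if no arrow $u\to v$ satisfies $X_v\ci X_u\mid X_{\PA_v\setminus\{u\}}$ \cite[Proposition~6.36]{peters}. By positivity, this independence says that $\tanh g_v$, and hence $g_v$, does not depend on $x_u$. The monomials $x^\alpha$ are linearly independent, so this means that $J_{v,\alpha}=0$ for all $\alpha\ni u$.
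\end{proof}

\subsection*{Proof of Lemma~\ref{lem:quad}}

\begin{proof}
On the finite set of values $\pm g_v(x)$, the function $\tanh$ agrees with an odd polynomial. Odd powers of $g_v$ contain only monomials $x^S$ with $S\in\A_v$. This gives the expansion, with analytic coefficients $t_{v,S}(J)=2^{-|V|}\sum_x x^S\tanh g_v(x)$.

Different blocks depend on disjoint sets of couplings, so they can be replaced by free variables one at a time. It therefore suffices to treat one node $v$ with $H_v$ nonempty. Write $J\in\mathbb R^{H_v}$ for its couplings.

Let $\sigma(x)=(x^\alpha)_{\alpha\in H_v}$, so that $g_v(x)=J\cdot\sigma(x)$. Choose configurations $x^{(1)},\dots,x^{(r)}$ whose vectors $\sigma_l=\sigma(x^{(l)})$ represent each value of $\sigma$ exactly once up to overall sign. For arbitrary $t_v$, put $f_v(x)=\sum_{S\in\A_v}t_{v,S}x^S$. Each $S$ is an odd sum of hyperedges, so $\sigma(x)=\pm\sigma_l$ implies $f_v(x)=\pm f_v(x^{(l)})$. Hence the linear map $t_v\mapsto(f_v(x^{(l)}))_{l\leq r}$ is injective. Using a left inverse, any polynomial of degree at most two in $t_v$ can be written as a polynomial $R$ of degree at most two in these $r$ values. We must show that
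\begin{equation}\label{eq:R}
R\big(\tanh(J\cdot\sigma_1),\dots,\tanh(J\cdot\sigma_r)\big)=0\quad\text{for all real }J
\end{equation}
forces $R=0$.

No two of the $\sigma_l$ are proportional. Moreover, no three are linearly dependent. Indeed, suppose $\sigma_l=\mu\sigma_j+\nu\sigma_m$ with $j\neq m$. The sign vectors $\sigma_j$ and $\sigma_m$ agree in some coordinate and differ in another. Thus $|\mu+\nu|=|\mu-\nu|=1$, which gives $\mu\nu=0$ and $l\in\{j,m\}$.

Put $h_l=\cosh(J\cdot\sigma_l)$. After multiplication by $\prod_lh_l^2$, the left side of Eq.~\eqref{eq:R} is entire. The identity therefore holds for all complex $J$ at which no $h_l$ vanishes. For indices $j,m$, possibly equal, consider the nonempty complex affine space
\[
J\cdot\sigma_j=J\cdot\sigma_m=\mathrm i\pi/2 .
\]
Every other form $J\cdot\sigma_l$ is nonconstant on this space. It thus contains a point $J^{jm}$ at which $h_j$ and $h_m$ vanish and no other $h_l$ does.

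Multiply Eq.~\eqref{eq:R} by $h_j^2$ and let $J\to J^{jj}$. Only the square of the $j$th variable survives, and $\sinh(\mathrm i\pi/2)\neq0$, so its coefficient is zero. With all squares removed, multiply by $h_jh_m$ and let $J\to J^{jm}$ to remove each mixed term. Then multiply by $h_j$ and let $J\to J^{jj}$ to remove each linear term. The remaining constant is also zero.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}

\begin{proof}
For free coefficients $t$, define
\begin{equation}\label{eq:Q}
Q_t(x)=\prod_v\frac{1+x_v\sum_{S\in\A_v}t_{v,S}x^S}{2}
=2^{-|V|}\sum_w t^w x^{\partial w},
\qquad
t^w=\prod_{v:\,w_v\neq\emptyset}t_{v,\,w_v+\{v\}},
\end{equation}
where the sum runs over all currents. Then $P_J=Q_{t(J)}$. For a context $c$ and $S\subseteq V\setminus C$, summing over the unconditioned spins gives
\begin{equation}\label{eq:mu}
\mu_c(S):=2^{|C|}\sum_{x:\,x_C=c}x^SQ_t(x)
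=\sum_{w:\,\overline{\partial w}=S}c^{\,\partial w\cap C}\,t^w .
\end{equation}
For nonempty $a\subseteq A$ and $b\subseteq B$, put
\[
\Delta_c(a,b)=\mu_c(a+b)\,\mu_c(\emptyset)-\mu_c(a)\,\mu_c(b).
\]
When $Q_t$ is a positive law, this equals $\mu_c(\emptyset)^2\Cov(X^a,X^b\mid X_C=c)$. Monomials span all functions of $X_A$ and of $X_B$. Independence in the context $c$ is therefore equivalent to the vanishing of every $\Delta_c(a,b)$.

Fix $a$, $b$ and a pair of currents $(w,w')$. We compute the coefficient of $t^wt^{w'}$ in $\Delta_c(a,b)$. This monomial determines the unordered pair $\{w_v,w'_v\}$ at each node. Let $W=\{v:w_v\neq w'_v\}$. The ordered pairs with the same monomial are obtained, each exactly once, by exchanging $w_v$ and $w'_v$ on a subset $U\subseteq W$.

The exchange adds
\[
\lambda(U)=\sum_{v\in U}\overline{w_v+w'_v}
\]
to both $\overline{\partial w}$ and $\overline{\partial w'}$. The map $\lambda:\F_2^W\to D:=D(w,w')$ is linear and onto. The exchange changes neither $D$ nor $\partial w+\partial w'$, so it preserves the sign $c^{(\partial w+\partial w')\cap C}$.

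The monomial can occur only if $\overline{\partial w}+\overline{\partial w'}=a+b$, that is, $\lambda(W)=a+b$. Assume this. An exchanged pair is counted in the first product of $\Delta_c(a,b)$ when $\overline{\partial w'}+\lambda(U)=\emptyset$, and in the second when $\overline{\partial w'}+\lambda(U)=b$. All fibres of $\lambda$ have the same size, so the coefficient is
\begin{equation}\label{eq:coef}
c^{(\partial w+\partial w')\cap C}\;|\ker\lambda|\;
\Big(\mathbf 1\big[\overline{\partial w'}\in D\big]-\mathbf 1\big[\overline{\partial w'}+b\in D\big]\Big).
\end{equation}
Since $a+b\in D$, we have $a\in D$ if and only if $b\in D$. If $a\in D$, the two indicators agree and the coefficient is zero. If $a\notin D$, at most one indicator equals one. The coefficient is then nonzero exactly when some exchanged pair satisfies Definition~\ref{def:bridge}(i), and such a pair is a bridge.

Thus, for every $c$, the polynomial $\Delta_c(a,b)$ is nonzero if and only if there is a bridge with these $a$ and $b$. This proves (i). If there is a bridge, Lemma~\ref{lem:quad} applies, because $\Delta_c(a,b)$ has degree at most two in each block. Substituting $t(J)$ gives a nonzero real-analytic function of $J$, whose zero set is closed and null. There are finitely many contexts, so (ii) follows.

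Finally, two $d$-connected sets contain a $d$-connected pair of nodes, and dependence of that pair implies dependence of the sets. Faithfulness is therefore decided by the finitely many $d$-connected queries between single nodes. Applying (i) or (ii) to each gives the last statement.
\end{proof}

\subsection*{Proof of Corollary~\ref{cor:star}}

\begin{proof}
A current is either empty or has the single nonempty entry $w_Y=\{Y\}+S$ with $S\in\A_Y$.

For (i), take $C=Z$. No reduced boundary equals $\{i\}$, so a bridge needs $\overline{\partial w}=\{i,Y\}$, that is, $S\setminus Z=\{i\}$. Such a $w$, paired with the empty current, has $D=\{\emptyset,\{i,Y\}\}$ and is a bridge.

For (ii), take $C=Z\cup\{Y\}$. The reduced boundaries are $\emptyset$ and the members of $\mathcal R_Z$. A bridge therefore needs $\{i,j\}\in\mathcal R_Z$, or both $\{i\},\{j\}\in\mathcal R_Z$. In either case the corresponding pair has $D=\{\emptyset,\{i,j\}\}$ and is a bridge.

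For (iii), necessity is (i) with $Z=\emptyset$. Conversely, if all singletons lie in $\A_Y$, then every query in (i) and (ii) has a bridge. These are all the $d$-connected queries between single nodes.
\end{proof}

\subsection*{Proof of Proposition~\ref{prop:transparent}}

From now on we work with $Q_t$ for $t$ in a small open cube about the origin, where it is a positive law that is Markov to $G$. We write $\not\equiv0$ for a conditional moment that is nonzero for some such $t$ and some context. Three facts will be used repeatedly.
\begin{enumerate}
\item[(F1)] The query $(u,v\mid C)$ has a bridge if and only if $\Cov(X_u,X_v\mid X_C)\not\equiv0$. The covariance is then a nonzero rational function of $t$ in every context. This was shown in the proof of Theorem~\ref{thm:main}.
\item[(F2)] $\E[X^S\mid X_C]\not\equiv0$ if and only if some current has $\partial w\setminus C=S\setminus C$. This again holds in every context. It follows from Eq.~\eqref{eq:mu}, because distinct currents have distinct monomials.
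\item[(F3)] If $Y$ is a sink, the query $(u,Y\mid C)$ has a bridge if and only if $\Cov(X_u,X^T\mid X_C)\not\equiv0$ for some $T\in\A_Y$. Indeed,
$\Cov(X_u,Y\mid X_C)=\sum_{T\in\A_Y}t_{Y,T}\Cov(X_u,X^T\mid X_C)$,
and the covariances on the right do not involve $t_Y$.
\end{enumerate}
The next step uses the classical transitivity of dependence through a binary variable (compare Refs.~\cite{pearl,meek}), applied within a single context.

\begin{lemma}[Adding a sink]\label{lem:sink}
Let $Y$ be a sink whose removal leaves a generically faithful network. If every $d$-connected query $(u,Y\mid C)$ has a bridge, then the whole network is generically faithful.
\end{lemma}

\begin{proof}
Removing $Y$ changes neither the law of the other nodes nor the $d$-separations among them. It remains to treat a $d$-connected query $(u,v\mid C\cup\{Y\})$, where $Y\notin C$.

If $(u,v\mid C)$ is $d$-connected, set $t_Y=0$. Then $Y$ is independent of all other nodes, and the generic dependence given $X_C$ persists given $(X_C,Y)$.

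Otherwise $X_u\ci X_v\mid X_C$ for all $t$. Both $u$ and $v$ are then $d$-connected to $Y$ given $C$. For if $u$, say, were not, it would be $d$-separated from $\{v,Y\}$ given $C$, and hence from $v$ given $C\cup\{Y\}$ by weak union \cite{pearl}. Fix a context $c$. By (F1), we can choose $t$ so that $X_u$ and $X_v$ both have nonzero covariance with $Y$ given $c$. Since $Y$ is binary, conditional means are affine in $Y$, and the law of total covariance reads
\[
0=\Cov(X_u,X_v\mid c)
=\E\big[\Cov(X_u,X_v\mid c,Y)\mid c\big]
+\frac{\Cov(X_u,Y\mid c)\,\Cov(X_v,Y\mid c)}{\operatorname{Var}(Y\mid c)} .
\]
The last term is nonzero, so $\Cov(X_u,X_v\mid X_C,Y)\not\equiv0$. In both cases (F1) gives a bridge.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transparent}]
We use induction on $|V|$; a single node is trivially faithful. Remove a sink $Y$. The rest is transparent, hence generically faithful. Let $(u,Y\mid C)$ be $d$-connected, and let $v\to Y$ be the last arrow of an open path. Then $v\notin C$, and either $v=u$ or $v$ is $d$-connected to $u$ given $C$. In both cases $\Cov(X_u,X_v\mid X_C)\not\equiv0$. Since $\{v\}\in\A_Y$, (F3) gives a bridge, and Lemma~\ref{lem:sink} applies.
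\end{proof}

\subsection*{Proof of Corollary~\ref{cor:pure}}

\begin{proof}
Let $v$ have at least $k$ parents. For two parents $i,j$, choose a set $R$ of $k-2$ others. Then $\{i,j\}$ is the sum of the hyperedges $R+\{i\}$ and $R+\{j\}$. Even sums of hyperedges therefore give exactly the even subsets of $\PA_v$, and $\A_v$ consists of all subsets whose size has the parity of $k-1$.

For even $k$ every arrow is transparent, and Proposition~\ref{prop:transparent} applies. For odd $k$, take the first non-root $v$ in a topological order. The marginal law of $v$ and its parents is that of a star with no singleton in $\A_v$. By Corollary~\ref{cor:star}(i), $X_v$ is independent of each parent for all $J$.
\end{proof}

\section{Hardness constructions}\label{app:hard}

A bridge has polynomial size. Both membership in $\A_v$ and the condition $a\notin D(w,w')$ can be checked by Gaussian elimination. By Theorem~\ref{thm:main}, the problem in Theorem~\ref{thm:hard}(i) is therefore in coNP. The problem in (ii) asks whether \emph{every} $d$-connected query has \emph{some} bridge, so it is in $\Pi_2^p$. It remains to prove hardness.

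\subsection*{Proof of Theorem~\ref{thm:hard}(i)}

\begin{proof}
We reduce from four-colourability, which is NP-complete \cite{garey}. Let $\Gamma$ be a graph without isolated vertices. All roots below are unbiased. We say that a node is \emph{on} in a current if its entry is nonempty.

A \emph{gate} is a node with a single hyperedge, of size two. For a set $T$ of at least two existing nodes, create a new chain of $|T|-1$ gates. The first reads two nodes of $T$, and each later one reads the preceding gate and one further node of $T$. Call the last gate $\pi(T)$. The other, inner, gates receive no further children. If $\partial w$ contains no inner gate, then the chain is entirely off or entirely on. When on, it contributes $\{\pi(T)\}+T$ to $\partial w$.

The network has three layers.
\begin{enumerate}
\item For each edge $e$ of $\Gamma$, create roots $d_e,q_e,r_e$ and a node $p_e$ with hyperedges $\{d_e,q_e\}$ and $\{d_e,r_e\}$. The possible values of $w_{p_e}$ are $\emptyset$, $E_e^1=\{p_e,d_e,q_e\}$ and $E_e^2=\{p_e,d_e,r_e\}$.
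\item For each vertex $u$ of $\Gamma$ and $i\in\{1,2\}$, create roots $d_{ui},q_{ui}$, the gate
$r_{ui}=\pi\big(\{q_{ui}\}+\sum_{e\ni u}E_e^i\big)$,
and a node $p_{ui}$ with hyperedges $\{d_{ui},q_{ui}\}$ and $\{d_{ui},r_{ui}\}$.
\item Create a root $o$ and the gate
\[
Y=\pi\Big(\{o\}+\sum_{u,i}\{p_{ui},d_{ui},q_{ui}\}+\sum_e(E_e^1+E_e^2)\Big),
\]
with $o$ read last, so that $o\to Y$.
\end{enumerate}
The network has polynomial size, all interactions have order three, and each node has at most three parents. Since $\E X_o=0$, facts (F1) and (F2) show that $X_o\ci Y$ for all $J$ if and only if no current has boundary $\{o,Y\}$.

In such a current the chain of $Y$ is on. Each $p_{ui}$ has its only child in that chain, so $p_{ui}$ is on too. If it selects $q_{ui}$, the chain of $r_{ui}$ must be off, and we set $y_{ui}=0$. If it selects $r_{ui}$, that chain must be on, and we set $y_{ui}=1$. In either case $p_{ui}$ and the chain together contribute $\{p_{ui},d_{ui},q_{ui}\}+y_{ui}\sum_{e\ni u}E_e^i$. Conversely, any choice of the bits $y_{ui}$ and the entries $w_{p_e}$ defines a current of this form. Its boundary is
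\[
\partial w=\{o,Y\}+\sum_{e=\{u,v\}}\Big[w_{p_e}+\sum_{i=1}^{2}(1+y_{ui}+y_{vi})E_e^i\Big].
\]
The brackets involve disjoint sets of nodes. The bracket of $e$ can be made empty unless both coefficients equal one, that is, unless $(y_{u1},y_{u2})=(y_{v1},y_{v2})$. The required current therefore exists exactly when $\Gamma$ has a proper colouring by $\F_2^2$. Hence $X_o\ci Y$ for all $J$ if and only if $\Gamma$ is not four-colourable.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:hard}(ii)}

We reduce from deciding a sentence $\forall\xi\in\{0,1\}^N\,\exists\eta\;\varphi(\xi,\eta)$, where $N\geq1$ and $\varphi$ is a Boolean formula. This problem is $\Pi_2^p$-complete \cite{stockmeyer}. Call $\xi$ \emph{extendable} if a suitable $\eta$ exists. Conditioning sets will encode $\xi$, and currents will encode $\eta$.

\paragraph{The core.}
Take a biased root $o$, so $H_o=\{\emptyset\}$. For $j=1,\dots,N$, add a branch $o\to m_j\to z_j\to p_j$ with unbiased side roots $q_j,s_j,r_j$:
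\[
H_{m_j}=\{\{o\},\{q_j\}\},\qquad
H_{z_j}=\{\{m_j\},\{s_j\}\},\qquad
H_{p_j}=\{\{z_j\},\{r_j\}\}.
\]
Here $\A_v=H_v$, so a current selects at most one parent at each node. The skeleton is a tree and all arrows are transparent. Let $K$ consist of $o$ and all $q_j,s_j,r_j,p_j$. Define
\[
C_\xi=\{p_j:\xi_j=0\}\cup\{z_j:\xi_j=1\},\qquad
S_\xi=\{o\}\cup\bigcup_{j:\,\xi_j=0}\{r_j\}\cup\bigcup_{j:\,\xi_j=1}\{s_j,r_j,p_j\}.
\]
Let $\mathcal S$ be the family consisting of $S_\xi$ for every extendable $\xi$, together with
\[
\{p_j\},\qquad\{s_j,r_j\},\qquad\{q_j,s_j,p_j\},\qquad\{o,q_j,s_j,p_j\}\qquad(j=1,\dots,N).
\]

\begin{lemma}[Non-extendable assignments hide the root]\label{lem:no}
If $\xi$ is not extendable, then $\Cov(X_o,X^S\mid X_{C_\xi})\equiv0$ for every $S\in\mathcal S$.
\end{lemma}

\begin{proof}
For $S=\{p_j\}$, either $p_j\in C_\xi$, or $z_j\in C_\xi$ blocks the only path from $o$ to $p_j$.

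For the other sets we show that $\E[X^S\mid X_{C_\xi},X_o]\equiv0$. By (F2), it suffices that no boundary agrees with $S$ outside $C_\xi\cup\{o\}$. A side root lies in $\partial w$ only if its child selects it. Therefore
\[
q_j,s_j\in\partial w\Rightarrow m_j\in\partial w,\qquad
s_j,r_j\in\partial w\Rightarrow z_j\in\partial w,\qquad
r_j\in\partial w\Rightarrow p_j\in\partial w .
\]
The first implication excludes $\{q_j,s_j,p_j\}$ and $\{o,q_j,s_j,p_j\}$. The other two exclude $\{s_j,r_j\}$, since $C_\xi$ contains only one of $z_j,p_j$.

Finally, let $S=S_{\xi'}$ with $\xi'$ extendable, and choose $j$ with $\xi'_j\neq\xi_j$. If $\xi'_j=0$, the boundary must contain $p_j$, which is outside $S\cup C_\xi$. If $\xi'_j=1$, it must contain $z_j$, which is again outside $S\cup C_\xi$.
\end{proof}

\begin{lemma}[Otherwise nothing is hidden]\label{lem:yes}
Suppose every $\xi$ is extendable. Let $C$ be a set of core nodes, and let $u\notin C$ be a core node that lies in $K$ or is $d$-connected given $C$ to a node of $K\setminus C$. Then $\Cov(X_u,X^S\mid X_C)\not\equiv0$ for some $S\in\mathcal S$.
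\end{lemma}

\begin{proof}
In a transparent network, each of the following conditions implies $\Cov(X_u,X^S\mid X_C)\not\equiv0$.
\begin{enumerate}
\item[(D1)] $S\setminus C$ is a single node, equal to $u$ or $d-$connected to $u$ given $C$. This follows from positivity and Proposition~\ref{prop:transparent}.
\item[(D2)] $u\in S$ is a root, and some current with no entry containing $u$ has boundary equal to $S\setminus\{u\}$ outside $C$. To see this, set to zero the bias of $u$ and all coefficients of terms containing $u$. Then $X_u$ is an independent fair sign, and the covariance equals $\E[X^{S\setminus\{u\}}\mid X_C]$. The monomial of the given current survives in Eq.~\eqref{eq:mu}.
\end{enumerate}
We drop the branch index and list currents by their nonempty entries.

\emph{Case $u=p$.} Use (D1) with $S=\{p\}$.

\emph{Case $u=r$.} If $p\notin C$, use (D1) with $\{p\}$. Otherwise use (D2) with $S=\{s,r\}$ and the current $\{p,z\},\{z,s\}$.

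\emph{Case $u=s$.} Use (D2) with $S=\{q,s,p\}$ and the current $\{p,z\},\{z,m\},\{m,q\}$.

\emph{Case $u=q$.} Use (D2) with $S=\{q,s,p\}$ and the current $\{p,z\},\{z,s\}$.

\emph{Case $u=o$.} If some branch has $m,z,p\notin C$, use (D1) with its $\{p\}$. If some branch has $m\in C$, use (D2) with $S=\{o,q,s,p\}$ and the current $\{p,z\},\{z,s\},\{m,q\}$. Otherwise $C\supseteq C_\xi$ for some $\xi$. Use (D2) with $S_\xi$ and the current whose entries are $\{p_j,r_j\}$ for all $j$ and $\{z_j,s_j\}$ for $\xi_j=1$.

\emph{Case $u=z$.} There are four possibilities.
\begin{itemize}
\item If $p\notin C$, use (D1) with $\{p\}$.
\item If $p\in C$ and $s\notin C$, take $S=\{s,r\}$ and set $t_{p,\{z\}}=0$. This deletes the arrow $z\to p$ and leaves a transparent network. The covariance factors as $\Cov(X_z,X_s\mid X_C)\,\E[X_r\mid X_C]$. The first factor is nonzero by Proposition~\ref{prop:transparent}, and the second by (F2) with the current $\{p,r\}$.
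\item If $p,s\in C$ and $r\notin C$, use (D1) with $\{s,r\}$, since $z\to p\leftarrow r$ is open.
\item If $p,s,r\in C$, the assumed connection forces $m\notin C$ and one of $q,o$ to lie outside $C$. Use (D1) with $\{q,s,p\}$ if $q\notin C$, and with $\{o,q,s,p\}$ otherwise.
\end{itemize}

\emph{Case $u=m$.} Suppose first that $\{q,o\}\not\subseteq C$. Take $S=\{q,s,p\}$ and $v=q$ if $q\notin C$; otherwise take $S=\{o,q,s,p\}$ and $v=o$. Set $t_{z,\{m\}}=0$. Up to sign, the covariance factors as $\Cov(X_m,X_v\mid X_C)\,\E[X_sX_p\mid X_C]$. The first factor is nonzero by Proposition~\ref{prop:transparent}, and the second by (F2) with the current $\{p,z\},\{z,s\}$.

Now suppose $q,o\in C$. Then $m$ is $d$-connected to an unconditioned node among $p,s,r$.
\begin{itemize}
\item If it is connected to $p$, use (D1) with $\{p\}$.
\item If it is connected to $s$, take $S=\{q,s,p\}$. When $p\in C$, (D1) applies. When $p\notin C$ we must have $z\in C$, which separates $\{p,r\}$ from the other nodes. Up to sign, the covariance is then $\Cov(X_m,X_s\mid X_C)\,\E[X_p\mid X_C]$. Both factors are nonzero, the second by the current $\{p,z\}$.
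\item If it is connected only to $r$, then $p\in C$. Also $s\in C$, since otherwise $m\to z\leftarrow s$ would be open. Use (D1) with $\{s,r\}$.
\end{itemize}
In each factorisation, (F1) and (F2) make both factors nonzero rational functions in every context, so their product is nonzero.
\end{proof}

\paragraph{Encoding the family $\mathcal S$.}
We want a sink that responds to the sets in $\mathcal S$. Since $\mathcal S$ need not be affine, we first describe it by products of affine forms. The sets
\[
\{o\},\qquad\{p_j\},\qquad\{p_j,q_j\},\qquad\{p_j,s_j\},\qquad\{p_j,r_j\}\qquad(j=1,\dots,N)
\]
form a basis of $\F_2^K$. Each is the boundary of a core current: follow the directed path between the relevant nodes, and use the bias of $o$ for the first two. Write $S(\gamma)$ for the subset of $K$ with coordinates $\gamma=(\gamma_h)$ in this basis.

In polynomial time, build a circuit of NAND gates with inputs $(\gamma,\xi,\eta)$ that outputs $1$ for some $(\xi,\eta)$ exactly when $S(\gamma)\in\mathcal S$. Introduce one bit for every input and gate. Over $\F_2$, the relation $y_3=\mathrm{NAND}(y_1,y_2)$ is equivalent to
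\[
y_1(1+y_2+y_3)=0,\qquad(1+y_1)(1+y_3)=0,
\]
and acceptance is $(1+y_{\rm out})^2=0$. Each equation has the form $\ell\ell'=0$ with $\ell,\ell'$ affine. Add a bit $\omega$ and two fresh slack bits $\varepsilon,\varepsilon'$ per equation, and consider instead the system
\begin{equation}\label{eq:system}
\begin{aligned}
(\ell+\varepsilon)(\ell'+\varepsilon')&=0&&\text{for each circuit equation},\\
\varepsilon\,(1+\omega)&=0&&\text{for each slack bit }\varepsilon,\\
\gamma_h\,\omega&=0&&\text{for each coordinate }h.
\end{aligned}
\end{equation}
Write it as $L_i(y)L'_i(y)=0$ for $i\in I$, where $y$ collects all the bits. It has two properties.
\begin{enumerate}
\item[(P1)] As $y$ ranges over the solutions, $S(\gamma)$ ranges over $\mathcal S\cup\{\emptyset\}$.
\item[(P2)] Fix $i$ and any one of the three conditions $L_i=1$, $L'_i=1$, $L_iL'_i=0$. Some $y$ meets this condition, satisfies every equation other than the $i$th, and has $S(\gamma)$ equal to a boundary.
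\end{enumerate}
For (P1), $\omega=0$ forces all slack bits to vanish and restores the circuit. The value $\omega=1$ forces $\gamma=0$ and lets the slack bits satisfy the remaining equations.

For (P2), first use the solutions with $\omega=1$ and $\gamma=0$. They meet the third condition. They can also give the value one to any chosen factor in the first line of Eq.~\eqref{eq:system}, or to any chosen slack bit, because the other slack bit of that circuit equation is still free. They give the value one to the factor $\omega$ as well. For the factor $1+\omega$, use a solution with $\omega=0$ and $S(\gamma)=\{p_1\}$. For the factor $\gamma_h$, take $\omega=1$, let $\gamma$ be the $h$th unit vector, and choose the slack bits to satisfy the first line. Only the equation $\gamma_h\omega=0$ then fails, and $S(\gamma)$ is a basis set.

\paragraph{The sink.}
For each $i\in I$, add a separate collider with unbiased roots $\rho_i,\rho'_i$ and a node $\kappa_i$ with $H_{\kappa_i}=\{\{\rho_i\},\{\rho'_i\}\}$. Its boundaries are $\emptyset$, $\{\kappa_i,\rho_i\}$ and $\{\kappa_i,\rho'_i\}$. With further bits $\theta=(\theta_i)$, define the affine map
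\[
T(y,\theta)=S(\gamma)+\sum_{i\in I}T_i,\qquad
T_i=L_i(y)\{\rho_i\}+L'_i(y)\{\rho'_i\}+\theta_i\{\kappa_i\}.
\]
The set $T_i$ is a boundary for some $\theta_i$ if and only if $y$ satisfies the $i$th equation.

Add a sink $Y$ whose hyperedges are the images under $T$ of zero and of the unit vectors. There are polynomially many of them, and $\A_Y$ is the whole image of $T$. The parents of $Y$ are $K$ and all nodes of the new colliders. Every other node has at most two parents and interactions of order at most two.

\begin{proof}[Completion of the proof]
Without $Y$, the core and the colliders are mutually independent. For $Y\notin C$, the quantity $\Cov(X_u,X^{T(y,\theta)}\mid X_C)$ therefore factors into a covariance in the component of $u$ and conditional means in all other components.

Suppose some $\xi$ is not extendable, and consider the query $(o,Y\mid C_\xi)$. If $y$ violates the $i$th equation, then $\E X^{T_i}\equiv0$ by (F2). If $y$ is a solution, the core covariance vanishes by (P1) and Lemma~\ref{lem:no}. By (F3) there is no bridge, although $o\to Y$. The network is structurally unfaithful.

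Suppose every $\xi$ is extendable. The network without $Y$ is transparent. By Proposition~\ref{prop:transparent} and Lemma~\ref{lem:sink}, it suffices to verify the condition in (F3) for each $d$-connected query $(u,Y\mid C)$.
\begin{itemize}
\item Let $u$ be in the core. A path from $u$ to $Y$ stays in the core until its last arrow, which leaves $K$. Hence Lemma~\ref{lem:yes} applies to the core part of $C$ and supplies some $S\in\mathcal S$. By (P1), choose a solution $y$ with $S(\gamma)=S$, and choose $\theta$ so that every $T_i$ is a boundary. All factors are nonzero by Lemma~\ref{lem:yes} and (F2).
\item Let $u=\rho_i$; the case $u=\rho'_i$ is symmetric. Take $y$ from (P2) with $L_i(y)=1$, and choose the $\theta_l$ with $l\neq i$ so that each $T_l$ is a boundary. The means in all other components are then nonzero by (F2). Put $\theta_i=L'_i(y)$. Then $T_i\setminus\{\rho_i\}$ is $\emptyset$ or $\{\kappa_i,\rho'_i\}$, and (D2) applies.
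\item Let $u=\kappa_i$. Take $y$ from (P2) with $L_i(y)L'_i(y)=0$, and treat the other components as before. Now $T_i$ contains at most one root. Put $\theta_i=0$ if it contains a root outside $C$, and $\theta_i=1$ otherwise. Then $T_i\setminus C$ is a single node, equal or adjacent to $\kappa_i$, and (D1) applies.
\end{itemize}
The network is thus generically faithful. It has a faithful member if and only if the sentence is true.
\end{proof}

\end{document}
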